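# Improved bounds on homogeneous sets in triple systems with forbidden order-size pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest clique or independent set guaranteed in an $n$-vertex 3-graph when certain edge counts are forbidden on four vertices. Forbidding one edge gives $(\log n)^{1-o(1)}$, which solves a problem of Axenovich, Mubayi and Weber with the optimal exponent. Forbidding zero and two edges gives $\Theta(\sqrt{n\log n})$, which answers a question of Axenovich, Bradač, Gishboliner, Mubayi and Weber. We also improve the bounds in two further cases.

## 1. Introduction

For a 3-graph $H$, let $\alpha(H)$ and $\omega(H)$ be its independence and clique numbers, and put $h(H)=\max\{\alpha(H),\omega(H)\}$. For $Q\subseteq\{0,\dots,4\}$, call $H$ *$Q$-free* if no four vertices span a number of edges belonging to $Q$. Let $h(n,Q)$ be the minimum of $h(H)$ over all $Q$-free 3-graphs on $n$ vertices. Taking complements shows that $h(n,Q)=h(n,\{4-f:f\in Q\})$.

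Axenovich, Mubayi and Weber [1] bounded $h(n,Q)$ for every $Q$. Several of their bounds were improved in joint work with Bradač and Gishboliner [2]. The previous bounds in the cases treated here are as follows, up to constant factors.

| $Q$ | Lower bound | Upper bound |
|---|---|---|
| $\{1\}$ | $(\log n/\log\log n)^{1/2}$ [1, 5] | $\log n/\log\log n$ [5] |
| $\{0,2\}$ | $n^{1/5}$ [1], then $n^{1/2}$ [2] | $(n\log n)^{1/2}$ [13] |
| $\{1,2\}$ | $n^{1/3}(\log n)^{1/3}$ [1, 9] | $n^{1/2}$ [1], then $n^{1/3}(\log n)^{4/3}$ [2] |
| $\{2\}$ | $n^{c}$ [7, 8] | $n^{1/2}$ [1], then $n^{1/3}(\log n)^{4/3}$ [2] |

Inserting Nenadov's count of arcs [11] into the construction of [2] would lower the logarithmic exponent $4/3$ to $1+o(1)$. In the last row, the exponent of Gishboliner and Tomon [8] is below $0.005$. Gishboliner and Honest [7] later gave a structural proof, whose exponent I recall to be $1/8$.

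We improve every row.

**Theorem 1.** $\displaystyle h(n,\{1\})=\Omega\Big(\frac{\log n}{\log\log n\cdot\log\log\log n}\Big)$.

Problem 1 of both [1] and [2] asks for an improvement of the exponent $1/2$. Theorem 1 gives the optimal exponent $1$, and it is tight up to a factor $O(\log\log\log n)$.

**Theorem 2.** $h(n,\{0,2\})=\Theta(\sqrt{n\log n})$.

This answers the question at the end of Section 4 of the arXiv version of [2].

**Theorem 3.** $h(n,\{1,2\})=O\big(n^{1/3}(\log n)^{1/2}\big)$.

Together with [1, 2], Theorems 2 and 3 determine the order of magnitude in every case with $|Q|=2$, apart from a factor $(\log n)^{1/6}$ for $\{1,2\}$ and its complementary case.

**Theorem 4.** $n^{1/5}\le h(n,\{2\})=O(n^{1/4}\log n)$.

In particular, forbidding two edges has a strictly smaller exponent than forbidding both one and two edges. We do not determine this exponent exactly.

**Notation.** We write $\log$ for $\log_2$. The *link* $G_v$ of a vertex $v$ of $H$ is the graph whose edges are the pairs $xy$ with $vxy\in E(H)$.

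## 2. Proof of Theorem 1

We pass to the complement and prove the following.

**Proposition 5.** Let $k\ge1$ and $t=2^k$. Let $H$ be a $\{3\}$-free 3-graph on $n$ vertices with $\omega(H)\le s$. If
$$L:=\log n\ \ge\ 160\,t(k+2)+2sk\log(2k),$$
then $\alpha(H)\ge t$.

Theorem 1 follows by taking $s=t$ to be the largest power of two below $c\log n/(\log\log n\cdot\log\log\log n)$, for a small constant $c>0$.

*Proof.* Regard each $G_v$ as a graph on $V(H)$ in which $v$ is isolated. Since $H$ is $\{3\}$-free:

* **(L1)** Every clique of $G_v$ is a clique of $H$, so $\omega(G_v)\le s$.
* **(L2)** A triple spanning exactly two edges of $G_v$ is a non-edge of $H$.

We shall double the size of an independent set $k$ times, using (L2) and dependent random choice (see [6]). Each doubling obliges us to avoid one more link, and (L1) limits the cost of doing so.

Put $\lambda=\log(2k)$ and $R_0=0$. For $1\le i\le k$ put
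$$D_i=\frac L{16}\Big(\frac34\Big)^{k-i},\qquad R_i=R_{i-1}+D_i+\lambda s+3\cdot2^i .$$
For a list $\mathcal F$ of links, call a set *$\mathcal F$-good* if it is independent in $H$ and in every member of $\mathcal F$. For a nonempty set $S$ define
$$\rho_{\mathcal F}(S)=\log|S|-\lambda\sum_{F\in\mathcal F}\omega(F[S]).$$
Passing to a nonempty subset $S'\subseteq S$ decreases $\rho_{\mathcal F}$ by at most $\log(|S|/|S'|)$.

**Claim.** If $0\le i\le k$, $|\mathcal F|\le k-i$ and $\rho_{\mathcal F}(U)\ge R_i$, then $U$ contains an $\mathcal F$-good set of size $2^i$.

Since $R_k\le L/4+\lambda sk+6t\le L$, the case $i=k$, $\mathcal F=\emptyset$, $U=V(H)$ proves the proposition.

We prove the claim by induction on $i$. The case $i=0$ is trivial, so let $i\ge1$. Consider pairs $(T,S)$ of disjoint subsets of $U$, with $S\neq\emptyset$, such that

* $T\cup\{x\}$ is $\mathcal F$-good for every $x\in S$, and
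* $\rho_{\mathcal F}(S)\ge R_i-3|T|$.

The pair $(\emptyset,U)$ qualifies. Choose a qualifying pair with $N=|S|$ minimal. We may assume $|T|<2^i$, and hence
$$\log N\ge\rho_{\mathcal F}(S)\ge R_{i-1}+D_i+\lambda s+3. \tag{1}$$
Let $F^*$ be the union of the graphs in $\mathcal F$.

*Step 1: every $x\in S$ has fewer than $N/2$ neighbours in $F^*[S]$.*

Otherwise, for some $F\in\mathcal F$, the neighbourhood $S'$ of $x$ in $F[S]$ has size at least $N/(2k)$. Since $\omega(F[S'])\le\omega(F[S])-1$, we get $\rho_{\mathcal F}(S')\ge\rho_{\mathcal F}(S)$. Then $(T,S')$ contradicts minimality.

*Step 2: for some $v\in T$, the graph $G=(G_v\setminus F^*)[S]$ has average degree at least $N/(4t)$.*

Otherwise, as $|T|<t$, some $x\in S$ has at most $N/4$ neighbours in the union of these graphs. Let $S'$ consist of the vertices of $S\setminus\{x\}$ that are adjacent to $x$ neither in $F^*$ nor in any $G_v$ with $v\in T$. Then $|S'|\ge N/4-1\ge N/8$, and $T\cup\{x,y\}$ is $\mathcal F$-good for every $y\in S'$. So $(T\cup\{x\},S')$ contradicts minimality.

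Fix such $v$ and $G$, and put $\eta=2^{-D_i}$. By (1), $\eta N\ge1$.

*Step 3: there is $A\subseteq S$ with $|A|\ge\eta N$ such that any $2^{i-1}$ vertices of $A$ have at least $\eta N$ common neighbours in $G$.*

Let $r=\lceil 8t(2/3)^{k-i}\rceil$. Since $t(2/3)^{k-i}\ge1$, we have
$$rD_i\ge2^{i-1}L,\qquad r\log(4t)+1\le10\,t(k+2)(2/3)^{k-i}\le D_i .$$
Let $A_0$ be the common neighbourhood in $G$ of $r$ independent uniformly random vertices of $S$. By convexity, $\mathbb E|A_0|\ge N(4t)^{-r}\ge2\eta N$.

The expected number of $2^{i-1}$-subsets of $A_0$ with fewer than $\eta N$ common neighbours is at most $n^{2^{i-1}}\eta^r\le1$. Deleting a vertex from each such subset gives the required $A$ for some outcome.

*Step 4: doubling.*

Let $\mathcal F'$ be $\mathcal F$ with $G_v$ appended. By (1) and (L1), every subset of $S$ of size at least $\eta N$ has $\rho_{\mathcal F'}\ge R_{i-1}$. By induction, $A$ contains an $\mathcal F'$-good set $T_1$ of size $2^{i-1}$. By induction again, the common $G$-neighbourhood of $T_1$ contains an $\mathcal F'$-good set $T_2$ of the same size.

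The sets $T_1,T_2$ are disjoint, and every pair between them lies in $G_v\setminus F^*$. Thus $T_1\cup T_2$ is independent in $F^*$. Each triple in $T_1\cup T_2$ meeting both parts spans exactly two edges of $G_v$, so it is a non-edge of $H$ by (L2). Hence $T_1\cup T_2$ is $\mathcal F$-good. ∎

## 3. Proof of Theorem 2

Partial Steiner triple systems are $\{2,4\}$-free, and there are such systems with $\alpha=O(\sqrt{n\log n})$ [13]. It remains to show that every $\{2,4\}$-free 3-graph on $n$ vertices has $\alpha=\Omega(\sqrt{n\log n})$.

A *star system* is a family $\mathcal L$ of vertex sets of size at least three, any two sharing at most one vertex, in which each $\ell\in\mathcal L$ has a designated *centre*. The other vertices of $\ell$ are its *leaves*. The 3-graph of the system consists of the triples formed by the centre and two leaves of one member.

By [2, Section 4], every $\{2,4\}$-free 3-graph is the 3-graph of a star system: its tight components are stars, and any two share at most one vertex.

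A *triangle* in $\mathcal L$ consists of three members that meet pairwise in three distinct vertices.

### 3.1 Systems without triangles

**Lemma 6.** Let $d$ be sufficiently large. Let $\mathcal L$ be a star system on $N$ vertices with no triangle and with $\sum_{\ell\in\mathcal L}|\ell|^2\le dN$. Then its 3-graph has an independent set of size at least $\frac3{80}N\sqrt{(\ln d)/d}$.

We use the selection process of Martinsson and Steiner [10], with an entropy analysis as in Dhawan [4]. Pham, Le and Xue [12] use a closely related process, sparsification and exponential moment for unions of nearly disjoint cliques. Replacing stars by cliques would add too many edges here. We instead treat large and small stars differently.

*Proof.* Put $p=\frac1{20}\sqrt{(\ln d)/d}$ and $\theta=d^{-1/4}$. Call $\ell$ *small* if $p|\ell|\le1/10$, and *large* otherwise. The *forbidden sets* are the edges of the small stars and the centre–leaf pairs of the large stars. A set with no forbidden subset is independent.

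**The process.** Label the vertices $1,\dots,N$. Start with $I=\emptyset$ and with weight $p$ on every vertex. Write $w_v(u)$ for the weight of $v$ just before step $u$.

At step $u$, put $x_u=w_u(u)$ if $w_u(u)\le\theta$, and $x_u=0$ otherwise. Let $T_u$ be the set of $v>u$ such that $w_v(u)\le\theta$ and some forbidden subset of $I\cup\{u,v\}$ contains both $u$ and $v$.

* With probability $x_u$, add $u$ to $I$ and multiply the weights in $T_u$ by $0$.
* Otherwise, multiply the weights in $T_u$ by $1/(1-x_u)$.

A weight that is zero or exceeds $\theta$ never changes again, and its vertex is not selected. Looking at the last two vertices of a forbidden set therefore shows that $I$ never contains one.

Each multiplier has conditional mean $1$. Hence the final weight $W_v=w_v(v)$ has mean $p$, and
$$\mathbb E|I|=pN-\sum_v\mathbb E\big[W_v\mathbf 1_{W_v>\theta}\big]. \tag{2}$$

If $v\in T_u$, the conditional expected increase of $w_v\ln(w_v/p)$ at step $u$ equals $-w_v(u)\ln(1-x_u)$, which is at most $2x_uw_v(u)$. Thus
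$$\sum_v\mathbb E\big[W_v\ln(W_v/p)\big]\le2\sum_{\ell}\mathbb EZ_\ell,\qquad\text{where}\quad Z_\ell=\sum_{u\in\ell}\ \sum_{v\in T_u\cap\ell}x_uw_v(u). \tag{3}$$
We show that
$$\mathbb EZ_\ell\le10p^3|\ell|^2. \tag{4}$$
Since members of $\mathcal L$ share at most one vertex and form no triangle,
$$|T_u\cap\ell|\le1\quad\text{whenever }u\notin\ell. \tag{5}$$

**Large stars.** Only centre–leaf pairs contribute to $Z_\ell$. Fix such a pair $\{u,v\}$ with $u<v$. Each step $z<u$ changes at most one of the weights of $u$ and $v$. For $z\notin\ell$ this is (5). For $z\in\ell$, the vertex $z$ is a leaf, and within $\ell$ it affects only the centre.

Hence $\mathbb E[w_u(u)w_v(u)]=p^2$, and $\mathbb EZ_\ell\le p^2|\ell|\le10p^3|\ell|^2$.

**Small stars.** For $v\in\ell$, let $y_v(u)$ be $p$ times the product of the multipliers applied to $v$ at steps $z<u$ with $z\notin\ell$. By (5), each step changes at most one $y_v$. So every multilinear polynomial in $(y_v)_{v\in\ell}$ is a martingale.

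Let $E_u$ be the event that $\sum_{z\in\ell,\,z<u}x_z\le1/2$. It is determined before step $u$. On $E_u$ we have $\prod_{z\in\ell,\,z<u}(1-x_z)\ge1/2$, and so $w_v(u)\le2y_v(u)$ for all $v\in\ell$.

If $u\in\ell$ and $v\in T_u\cap\ell$, then $\ell$ contains an edge $\{z,u,v\}$ with $z<u<v$ and $z\in I$. For a fixed edge $z<u<v$ of $\ell$, using $E_u\subseteq E_z$,
$$
\begin{aligned}
\mathbb E\big[\mathbf 1_{E_u}\mathbf 1_{z\in I}\,x_uw_v(u)\big]
&\le4\,\mathbb E\big[\mathbf 1_{E_z}\mathbf 1_{z\in I}\,y_u(u)y_v(u)\big]\\
&=4\,\mathbb E\big[\mathbf 1_{E_z}x_z\,y_u(z)y_v(z)\big]\\
&\le8\,\mathbb E\big[y_z(z)y_u(z)y_v(z)\big]=8p^3 .
\end{aligned}
$$
The middle equality holds because $y_uy_v$ is a martingale that is unchanged at step $z$.

Let $B$ be the event that $\sum_{z\in\ell}x_z>1/2$. Outside $B$ all the events $E_u$ hold. The star has at most $|\ell|^2/2$ edges, so $\mathbb E[Z_\ell\mathbf 1_{B^c}]\le4p^3|\ell|^2$.

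To bound $\mathbb P(B)$, write $Y_z=y_z(z)$ for the final value of $y_z$. On $B$, consider the vertices $z\in\ell$ up to and including the first one at which the running sum of the $x_z$ exceeds $1/2$. Each of them satisfies $E_z$, and hence $x_z\le\min\{\theta,2Y_z\}$. As $1+a\ge2^{\min\{1,a\}}$ for $a\ge0$, on $B$ we have
$$\prod_{z\in\ell}(1+2Y_z/\theta)\ge2^{1/(2\theta)}.$$
This product has mean $(1+2p/\theta)^{|\ell|}\le e^{1/(5\theta)}$. Markov's inequality gives $\mathbb P(B)\le e^{-1/(10\theta)}\le p^3$ for large $d$. Since $Z_\ell\le|\ell|^2$ always, (4) follows.

**Conclusion.** Let $\varphi(w)=w\ln(w/p)-w+p$, which is nonnegative. By (3), (4) and $\mathbb EW_v=p$,
$$\sum_v\mathbb E\varphi(W_v)\le20p^3dN=\tfrac1{20}\,pN\ln d.$$
For $w>\theta$ and large $d$ we have $\varphi(w)\ge w(\ln(\theta/p)-1)\ge\frac15w\ln d$. The sum in (2) is therefore at most $pN/4$, and $\mathbb E|I|\ge3pN/4$. ∎

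### 3.2 Removing triangles

Let $H$ be $\{2,4\}$-free on $n$ vertices, with $n$ large. Its star system gives $e(H)\le\sum_\ell\binom{|\ell|}2\le n^2/2$. Delete the vertices of degree greater than $3n$. At least $n/2$ vertices remain, and we work with the star system of the 3-graph they induce.

The leaves of a star form an independent set, so we may assume that every star has at most $n^{0.51}$ leaves. Let $D(x,y)$ be the number of edges containing the distinct vertices $x$ and $y$. Then $D(x,y)\le n^{0.51}$ and $\sum_yD(x,y)\le6n$.

A *loose triangle* consists of edges $xyz'$, $yzx'$, $zxy'$ on six distinct vertices. Their number is at most
$$\Sigma=\sum_{x,y,z\text{ distinct}}D(x,y)D(y,z)D(z,x).$$
We claim that $\Sigma=O(n^{3.45})$.

Call a pair *heavy* if $D(x,y)>\tau:=n^{0.45}$. Terms containing a pair that is not heavy contribute at most $3\tau n(6n)^2=O(n^{3.45})$.

A heavy pair is a centre–leaf pair of a star with more than $\tau+1$ leaves. Call such stars heavy too. Each vertex lies in at most $6n/\tau=6n^{0.55}$ heavy pairs, and is the centre of at most $6n/\tau^2=6n^{0.1}$ heavy stars.

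Fix $x$, and let $Y$ be the set of vertices forming a heavy pair with $x$. There are $m\le36n^{0.65}$ heavy stars centred in $Y$. Summing over these stars, the number of heavy pairs inside $Y$ is at most
$$\sum_\ell(|\ell\cap Y|-1)\le\Big(m\sum_\ell(|\ell\cap Y|-1)^2\Big)^{1/2}\le\sqrt m\,|Y|=O(n^{0.875}).$$
Here we used that each pair lies in at most one star. Terms with three heavy pairs thus contribute $O(n\cdot n^{0.875}\cdot n^{1.53})=O(n^{3.405})$. This proves the claim.

Now keep each vertex independently with probability $\sigma=n^{-0.495}$. The expected number of surviving loose triangles is $O(\sigma^6n^{3.45})=O(n^{0.48})=o(\sigma n)$. By the Chernoff and Markov inequalities, some outcome has at least $\sigma n/3$ vertices, at most $2\sigma^3n^2$ edges and at most $\sigma n/12$ loose triangles. Delete a vertex from each loose triangle, leaving $N\ge\sigma n/4$ vertices.

The star system of the remaining 3-graph has no triangle. Indeed, every pair in a star lies in an edge of that star, so a triangle would yield a loose triangle. Also $|\ell|^2\le9\binom{|\ell|-1}2$ for $|\ell|\ge3$, so
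$$\sum_\ell|\ell|^2\le18\sigma^3n^2\le dN,\qquad d:=72\sigma^2n=72n^{0.01}.$$
Lemma 6 gives $\alpha(H)=\Omega\big(\sigma n\sqrt{(\ln d)/d}\big)=\Omega(\sqrt{n\log n})$. ∎

## 4. Proof of Theorem 3

We randomise a standard product construction of designs, due to Wilson. Let $q$ be a large prime and $V=\mathbb F_q^2\times[q]$.

For each affine line $\ell\subset\mathbb F_q^2$, fix a bijection $\iota_\ell:\ell\to\mathbb F_q$. For all pairs $(\ell,x)$ with $x\in\ell$, choose independent uniformly random bijections $\pi_{\ell,x}:[q]\to\mathbb F_q$. The *blocks* are the fibres $\{x\}\times[q]$ and, for every line $\ell$ and all $a,b\in\mathbb F_q$, the set
$$\{(x,i):x\in\ell,\ \pi_{\ell,x}(i)=a\,\iota_\ell(x)+b\}.$$
Every block has $q$ vertices, and every pair of vertices lies in exactly one block. Let $H$ consist of the triples contained in a block. Any four vertices span $0$, $1$ or $4$ edges, and $\omega(H)=q$.

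Put $j=\lceil13\sqrt{\ln q}\,\rceil$ and $m=2jq$. Fix a set $A$ of $m$ vertices in distinct fibres, and let $m_\ell$ be the number of them lying over $\ell$. For a uniformly random line $\ell$,
$$\mathbb Em_\ell=2j,\qquad \mathbb E[m_\ell(m_\ell-1)]=\frac{m(m-1)}{q(q+1)}\le(2j)^2 .$$
Thus $m_\ell$ has variance at most $2j$. By Chebyshev's inequality, at least $q^2/2$ lines have $m_\ell\ge j$.

For each such line, fix $j$ vertices of $A$ over it. Their images under the maps $\pi_{\ell,x}$ are independent and uniform in $\mathbb F_q$. Each triple of these vertices is therefore an edge with probability $1/q$. These events are pairwise independent, because of two distinct triples each has a vertex outside the other.

Put $\mu=\binom j3/q\le1$. By Bonferroni's inequality, the $j$ vertices span an edge with probability at least $\mu-\mu^2/2\ge\mu/2$. Different lines use independent bijections, so
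$$\mathbb P(A\text{ is independent})\le\exp\Big(-\frac q4\binom j3\Big)\le\exp(-7jq\ln q)$$
for large $q$. There are at most $q^{3m}=\exp(6jq\ln q)$ choices of $A$, so in some outcome none is independent.

An independent set meets each fibre in at most two vertices. In this outcome, therefore, $\alpha(H)\le2m=O(q\sqrt{\log q})$. Choose $q$ with $n^{1/3}\le q\le2n^{1/3}$, restrict to $n$ vertices and take the complement. ∎

## 5. Proof of Theorem 4

### 5.1 The lower bound

A *linear space* on a set $U$ is a family of subsets of size at least two, called *lines*, such that every pair lies in exactly one line. It is *proper* if $U$ is not a line. The next lemma is essentially the 3-uniform case of the structural results of [7], and the observation about links goes back to [8]. We include a proof.

**Lemma 7.** Let $H$ be $\{2\}$-free with at least three vertices. After possibly replacing $H$ by its complement, there is a proper linear space on $V(H)$ such that every edge lies in a line.

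*Proof.* Here we regard $G_v$ as a graph on $V(H)\setminus\{v\}$. A triple spanning exactly one edge of $G_v$ is a non-edge of $H$, and a triple spanning exactly two is an edge. So $G_v$ has no induced four-vertex path, since its vertices would span exactly two edges of $H$.

By Seinsche's theorem [14], a graph on at least two vertices with no such path is disconnected or has a disconnected complement. We may thus assume that some link is disconnected.

Call a set *closed* if it contains every edge of $H$ that meets it in at least two vertices. For $x\ne v$, let $C$ be the component of $x$ in $G_v$, and put $\ell(v,x)=C\cup\{v\}$. Every closed set containing $v$ and $x$ contains $\ell(v,x)$.

We check that $\ell(v,x)$ is itself closed. Let $z\notin\ell(v,x)$. Clearly $vyz$ is a non-edge for $y\in C$. Now let $y,y'\in C$ be distinct.

* If $yy'\in G_v$, then $yy'z$ spans one edge of $G_v$ and is a non-edge.
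* Otherwise $y$ and $y'$ have a common neighbour $w\in C$. Then $yy'w$ is an edge, while $ywz$ and $y'wz$ are not. So $yy'z$ is again a non-edge.

Thus $\ell(v,x)$ is the smallest closed set containing $v$ and $x$. In particular, $\ell(v,x)=\ell(x,v)$. If $y,z\in\ell(v,x)$ are distinct and $y\ne v$, then $\ell(v,x)=\ell(v,y)=\ell(y,v)=\ell(y,z)$. These sets therefore form a linear space in which every edge lies in a line. It is proper because some link is disconnected. ∎

Let $H$ be $\{2\}$-free on $n\ge3$ vertices, and put $M=h(H)\ge3$. Write $\alpha(U)$ and $\omega(U)$ for the parameters of $H[U]$. We prove by induction on $|U|$ that every nonempty $U\subseteq V(H)$ satisfies
$$|U|\le M^3\alpha(U)\,\omega(U)-2M^2. \tag{6}$$
This gives $n\le M^5$, as required.

The case $|U|\le2$ is clear. Otherwise apply Lemma 7 to $H[U]$. As (6) is invariant under complementation, we may assume that every edge of $H[U]$ lies in a line of a proper linear space on $U$.

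Let $\ell_1,\dots,\ell_m$ be the lines with more than $M^2$ points, and let $R$ be the set of points on none of them. Let $I_0$ be a maximal subset of $R$ with no three points on a line, and put $b=|I_0|\le M$. By maximality,
$$|R|\le b+\binom b2M^2\le M^3b/2.$$

Put $m'=\min\{m,M+1\}$. Starting from $I=I_0$, do the following for $j=1,\dots,m'$.

1. Obtain $U_j$ from $\ell_j$ by deleting the points on the other lines among $\ell_1,\dots,\ell_{m'}$, and the points on lines through two points of $I$.
2. Add a maximum independent subset of $U_j$ to $I$.

Before round $j$, the set $I$ is disjoint from $\ell_j$. No line contains two old points and one new point, or two new points and one old point. Hence $I$ stays independent, and $|I|\le M$ throughout.

At most $M+\binom M2\le M^2$ points are deleted from $\ell_j$, so $U_j\neq\emptyset$. It follows that $m'\le M$, so $m'=m$, and
$$b+\sum_{j=1}^m\alpha(U_j)\le\alpha(U).$$
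Applying the induction hypothesis to each $U_j$ and using $\omega(U)\ge2$, we obtain
$$|U|\le|R|+\sum_{j=1}^m(|U_j|+M^2)\le M^3\alpha(U)\omega(U)-\tfrac32M^3b-mM^2 .$$
If $b\ge1$, this gives (6). If $b=0$, then $\ell_1,\dots,\ell_m$ cover $U$. The space is proper, so $m\ge2$, and (6) follows again. ∎

### 5.2 The upper bound

We first construct a $\{2\}$-free 3-graph on $N$ vertices with independence number at most $N^{1/3+o(1)}$ and with *bounded* clique number. We then join many copies of it. As in [2], we sample from a finite plane and use containers. The new step is to place a random bipartite 3-graph on each line instead of a clique.

We use the following form of the container lemma for 3-graphs [3, Section 2].

**Container lemma.** There are constants $\delta,C>0$ with the following property. Suppose that a 3-graph on $u$ vertices has average degree $d\ge C$, maximum degree at most $3d$ and maximum codegree at most $\sqrt d$. Then there are at most $u^{Cu/\sqrt d}$ vertex sets, each of size at most $(1-\delta)u$, such that every independent set lies in one of them.

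Let $q$ be a large prime. For each line $\ell$ of $\mathbb F_q^2$, colour the points of $\ell$ with two colours uniformly at random, with all choices independent. Let $H_0$ consist of the collinear triples that are not monochromatic in the colouring of their line.

Four collinear points span $0$, $3$ or $4$ edges, and any other four points span at most one. So $H_0$ is $\{2\}$-free. A clique lies in a line and has at most two points of each colour, so $\omega(H_0)\le4$.

**Edges in large sets.** For each $U\subseteq\mathbb F_q^2$ with $u=|U|\ge300q$, put $g=\lfloor u/(100q)\rfloor\ge3$. Before exposing the colours, fix $\lfloor|U\cap\ell|/g\rfloor$ disjoint $g$-subsets of $U\cap\ell$ for every line $\ell$. Call these sets *groups*. Their number is at least
$$(q+1)(u/g-q)\ge0.99(q+1)u/g\ge99q^2.$$
The edge densities of the groups are independent random variables in $[0,1]$ with mean $3/4$. By Hoeffding's inequality, their average is below $1/2$ with probability at most $e^{-99q^2/8}$. There are at most $2^{q^2}$ sets $U$, so we can fix a colouring for which the average is at least $1/2$ for every such $U$.

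**Containers.** Let $H_U$ be the 3-graph on $U$ formed by the edges inside groups. Its average degree satisfies
$$d\ge0.495(q+1)\binom{g-1}2\ge qg^2/20.$$
Its maximum degree is at most $(q+1)\binom{g-1}2\le3d$, and its codegrees are at most $g\le\sqrt d$. Moreover $u/\sqrt d=O(\sqrt q)$.

By the container lemma, the independent sets of $H_0[U]$ are covered by $\exp(O(\sqrt q\log q))$ subsets of $U$ of size at most $(1-\delta)u$. Iterate this for $O(\log q)$ rounds, starting with the whole plane. Every independent set of $H_0$ then lies in one of at most $e^a$ sets of size less than $300q$, where $a=\lceil C'\sqrt q\log^2q\rceil$ for a constant $C'$.

**Sampling.** Keep each point independently with probability $a/q$. By the Chernoff bound, a given one of these sets retains at least $600a$ points with probability at most $e^{-100a}$. Hence $H_0$ has an induced subgraph $H_1$ with
$$|V(H_1)|\ge qa/2,\qquad\alpha(H_1)\le600a,\qquad\omega(H_1)\le4.$$

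**Joining.** Take $a$ disjoint copies of $H_1$, and add every triple not contained in a single copy. A four-vertex set not contained in one copy has at most one non-edge, so the resulting 3-graph is $\{2\}$-free. It has at least $qa^2/2$ vertices, clique number at most $4a$ and independence number at most $600a$.

Finally, choose a prime $q=\Theta(\sqrt n/\log^2n)$ with $qa^2/2\ge n$, and restrict to $n$ vertices. Then $a=O(n^{1/4}\log n)$, which proves the upper bound. ∎
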